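\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title{Non-commutative Itzykson--Zuber integrals of small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathsf{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
We compute the asymptotics of orthogonal and unitary matrix integrals
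whose potential is an arbitrary non-commutative polynomial, in the
scaling where some of the matrices have rank $M=o(N)$. The potential
is not assumed to be small or convex. In the linear case the answer
is an operator-valued version of the $R$-transform formula of
Guionnet--Ma\"\i{}da and Collins--\'Sniady. In general it is a
variational problem over matrices of size $O(M)$, whose limit is the
same for the two groups. We deduce a large deviation principle, at
every speed strictly between $N$ and $N^2$, for the outlying
eigenvalues of any polynomial in independently rotated matrices.
\end{abstract}

\maketitle

\section{Introduction and the main results}

Let $\K=\R$ if $\beta=1$ and $\K=\C$ if $\beta=2$, and let $dU$ be the
Haar measure on $O_N$ or $U_N$ respectively. For tuples of matrices
$\bA,\bB^1,\dots,\bB^r$ and a non-commutative polynomial $W$ we
consider the integral
\begin{equation}\label{general}
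\int e^{\frac\beta2N\Re\Tr W(\bA,\,U_1\bB^1U_1^*,\dots,U_r\bB^rU_r^*)}
\,dU_1\cdots dU_r .
\end{equation}
The Itzykson--Zuber integral is the case $W=AB$. The basic question is
whether the normalized logarithm of \eqref{general} converges, and to
what. For matrices of full rank this is known for the Itzykson--Zuber
integral \cite{GZ} and for small potentials \cite{CGM,GN}. The general
case is open, as is the related large deviation problem behind
Voiculescu's free entropy \cite{BCG}.

Collins \cite{C} introduced a second scaling, in which $\bA$ has rank
$M$ much smaller than $N$ and the logarithm is of order $NM$. Guionnet
and Ma\"\i{}da \cite{GM} computed the Itzykson--Zuber integral for
$M=1$, and for $M=O(N^{1/2-\eps})$ at high temperature. Collins and
\'Sniady \cite{CS} reached all $M=o(N)$ and all temperatures. If $A$
has non-zero eigenvalues $a_i$ and $B$ has limiting distribution $\mu$
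and no outliers, their result is that the logarithm divided by
$\frac\beta2NM$ equals
\begin{equation}\label{CSformula}
\frac1M\sum_{i=1}^M\ \inf_{\lambda>\max a_i\supp\mu}
\Big\{\lambda-1-\int\log(\lambda-a_iy)\,d\mu(y)\Big\}+o(1).
\end{equation}
Outliers of $B$ were incorporated in \cite{GH,HK}.

Less is known beyond a single pair of matrices. Bohnacker and M\"uller
\cite{BM} recently treated coupled integrals in which the small
matrices commute and the large ones form an $R$-cyclic array. They
assume high temperature and $M=O(N^{1/2-\eps})$, and leave low
temperature and the range $M=o(N)$ open. For fixed $M$, Austin \cite{A}
obtained large deviations for the $M\times M$ corners of words in Haar
unitary matrices.

In this paper we answer the question in the small rank scaling for
every polynomial, every temperature and every $M=o(N)$. The main result
is Theorem \ref{main}. The interlacing argument of \cite{CS} is not
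available here, and the integral no longer splits into integrals of
rank one.

We write $\tr$ for every normalized trace, $\|\cdot\|$ for the operator
norm and $|\cdot|$ for the Hilbert--Schmidt norm. If $X$ has $m$
columns, then $\|X\|_2=m^{-1/2}|X|$. The uniform probability measure on
isometries $V\colon\K^m\to\K^N$ is denoted by $dV$. For $A\in M_m$ and
$B\in M_N$ we let $A\otimes B\in M_m^{\rm op}\otimes M_N$ be the
operator $X\mapsto BXA$ on $N\times m$ matrices. Thus
$\langle V,(A\otimes B)V\rangle=\Tr(AV^*BV)$. We identify $A$ with
$A\otimes1$.

\begin{hypothesis}\label{hypA}
We have $M=M(N)=o(N)$, and $\bA$ is a finite tuple of contractions in
$M_M(\K)$. It is regarded as the tuple $J\bA J^*$ of $N\times N$
matrices, where $J\colon\K^M\to\K^N$ is the standard inclusion.
\end{hypothesis}

A \emph{family} is a finite tuple $\bB_N$ of contractions in $M_N(\K)$
which contains the adjoints of its members. A \emph{pencil of size $d$}
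is an operator
$$H=\sum_w A_w\otimes w(\bB_N),\qquad A_w\in M_m(\C),\quad
\|A_w\|\le d,\quad A_{w^*}=A_w^*,$$
where $w$ runs over the words of length at most $d$. Its positive part
is $H_+$.

\begin{hypothesis}\label{hypB}
\begin{enumerate}
\item[(i)] The family $\bB_N$ converges in distribution to a tuple
$\mathbf b$ generating a von Neumann algebra $\mathcal B$ with a
faithful normal trace.
\item[(ii)] For all $d$ and $\delta>0$ there is $\eta>0$ such that the
following holds for large $N$ and all $m\le\eta N$. If $H$ is a pencil
of size $d$ with $\tr H_+\le\eta$, then
$\langle V,HV\rangle\le\delta m$ for every isometry
$V\colon\C^m\to\C^N$.
\end{enumerate}
\end{hypothesis}

Condition (ii) expresses the absence of outliers. For one diagonal
matrix, Hypothesis \ref{hypB} follows from the assumption made in
\cite{CS}. Lemma \ref{examples} verifies it for commuting normal
matrices without outliers, for block diagonal families with bounded
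blocks, and for typical tuples of Haar unitary matrices.

\begin{definition}
Let $\mathcal A$ be a tracial von Neumann algebra and let
$h\in\mathcal A^{\rm op}\otimes\mathcal B$ be self-adjoint. We put
$$\cR(h)=\inf\big\{\tr\Lambda-1-\tr\log(\Lambda-h)\big\},$$
where $\Lambda$ runs over the self-adjoint elements of $\mathcal A$ for
which $\Lambda-h$ is positive and invertible.
\end{definition}

For $h=A\otimes b$ this is \eqref{CSformula}. When the infimum is
attained, the conditional expectation of $(\Lambda-h)^{-1}$ onto
$\mathcal A$ equals $1$. For small $h$ this is the equation which
defines $\Lambda-1$ as the $\mathcal A$-valued $R$-transform of $h$ at
the point $1$.

\begin{theorem}\label{linear}
Let $\bB_N$ satisfy Hypothesis \ref{hypB} and let $M=o(N)$. Then,
uniformly over pencils of a fixed size with coefficients in $M_M(\K)$,
$$\frac2{\beta NM}\log\int e^{\frac\beta2N\sum_w\Tr(A_wV^*w(\bB_N)V)}dV
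=\cR\Big(\sum_wA_w\otimes w(\mathbf b)\Big)+o(1).$$
If the coefficients converge in distribution to generators $a_w$ of
$\mathcal A$, both sides converge to
$\cR(\sum_wa_w\otimes w(\mathbf b))$.
\end{theorem}

We now take families $\bB^1_N,\dots,\bB^r_N$. From here on a
\emph{letter} is a member of one of the rotated families
$U_k\bB_N^kU_k^*$, and a word is a product of letters. If every
monomial of $W$ contains a member of $\bA$, then $M^{-1}\Tr W$ is the
normalized trace of a polynomial in $\bA$, $\bA^*$ and finitely many
corners $J^*wJ$. More generally, a \emph{potential} $F$ is a Lipschitz
function of the real parts of finitely many such normalized traces. We
put
$$I_N^{(\beta)}(F)=\int e^{\frac\beta2NMF}\,dU_1\cdots dU_r .$$

\begin{definition}
Let $\cT$ be a set of $L$ words which contains the empty word
$\emptyset$ and the words occurring in $F$, and which contains $v$
whenever it contains $\ell v$ for a letter $\ell$. Consider block
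matrices $Q=(Q_{vw})_{v,w\in\cT}$ with blocks in $M_M(\K)$, and let
$e_{vw}$ be the block matrix units. Define $F(Q)$ by substituting
$Q_{\emptyset w}$ for $J^*wJ$. Put
$$D_k=\sum\big(e_{ww}\otimes1-e_{vw}\otimes\ell-e_{wv}\otimes\ell^*
+e_{vv}\otimes\ell^*\ell\big),$$
where the sum is over all $w=\ell v\in\cT$ with $\ell$ in the $k$-th
family, and $\ell$ is read in the limit algebra of that family. For
$0<\eps\le1$ let
\begin{align*}
\Sigma_\eps(Q)&=\frac1M\log\det Q+(L-1)\log\frac e\eps
+L\sum_{k=1}^r\cR\big(-\eps^{-1}Q^{1/2}D_kQ^{1/2}\big),\\
S_{M,\eps}&=\sup\big\{F(Q)+\Sigma_\eps(Q):\ Q>0,\
Q_{\emptyset\emptyset}=1,\ \|Q\|\le10L^3\big\}.
\end{align*}
\end{definition}

\begin{theorem}\label{main}
Assume Hypothesis \ref{hypA}, let each family satisfy Hypothesis
\ref{hypB}, and let $F$ be any potential.
\begin{enumerate}
\item[(i)] There is a constant $c$, depending only on $F$ and $\cT$,
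such that for all $0<\eps\le1$
$$\limsup_{N\to\infty}\Big|\frac2{\beta NM}\log I_N^{(\beta)}(F)
-S_{M,\eps}\Big|\le c\sqrt\eps .$$
\item[(ii)] Suppose that $M\to\infty$, and that $\bA$ consists of real
diagonal matrices which converge in distribution. Then the limits
$$\Phi(F):=\lim_{N\to\infty}\frac2{\beta NM}\log I_N^{(\beta)}(F)
=\lim_{\eps\to0}\lim_{M\to\infty}S_{M,\eps}$$
exist, and do not depend on the sequence $M(N)$. If all the matrices
and coefficients are real, they do not depend on $\beta$.
\end{enumerate}
Both statements remain true if we also admit as letters independent
Haar matrices and their adjoints. Each of these counts as one family,
with limit a Haar unitary element.
\end{theorem}

By Bryc's lemma \cite[Section 4.4]{DZ}, part (ii) gives a large
deviation principle at speed $NM$ for the joint non-commutative
distribution of $\bA$ and all the corners $J^*wJ$. Since the sequence
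$M=o(N)$ is arbitrary, a diagonal argument also gives an inversion of
limits as in \cite{CS}: for $M=\lfloor aN\rfloor$,
\begin{equation}\label{inversion}
\lim_{a\to0}\limsup_{N\to\infty}
\Big|\frac2{\beta aN^2}\log I_N^{(\beta)}(F)-\Phi(F)\Big|=0 .
\end{equation}
The integrals of \cite{BM} are covered by Theorem \ref{main} whenever
their large matrices satisfy Hypothesis \ref{hypB}.

Spherical integrals are a standard tool for the large deviations of
spectra. At speed $N$ there are results on the largest eigenvalue of
$A+UBU^*$ \cite{GM2} and of polynomials in Gaussian matrices
\cite{GHR}. At speed $N^2$ there are partial results for $A+UBU^*$
\cite{BGH}, and a large deviation principle for regular spectra in the
unitary case \cite{NS}. The intermediate speeds were studied for Wigner
matrices in \cite{HK}. Theorem \ref{main} lets us treat them for an
arbitrary polynomial.

Let $P=P_N$ be a fixed self-adjoint polynomial in the rotated families,
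with eigenvalues $\lambda_i$. By asymptotic freeness \cite{AGZ,CS2} its
spectral measure converges to a measure $\mu$. Put
$\mathcal O=\R\setminus\supp\mu$, and consider the Radon measure
$$\nu_N=\frac1M\sum_{\lambda_i\in\mathcal O}\delta_{\lambda_i}$$
on $\mathcal O$. We use the vague topology.

\begin{theorem}\label{ldp}
Let the families satisfy Hypothesis \ref{hypB}. Assume that each
neighbourhood of $\supp\mu$ contains the spectrum of $P_N$ with
probability tending to one. If $M\to\infty$ and $M=o(N)$, then $\nu_N$
satisfies a large deviation principle at speed $\frac\beta2NM$ with a
good rate function. This function does not depend on the sequence
$M(N)$. For real data it is the same for $\beta=1$ and $\beta=2$.
\end{theorem}

The assumption on the spectrum is automatic for diagonal families
without outliers. Indeed, after permuting diagonal entries, their joint
spectral measure tends to the product measure and has no outliers, and
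the strong asymptotic freeness theorem \cite{CM} applies. So Theorem
\ref{ldp} covers, for example, $A+UBU^*$ with $U$ orthogonal.

\section{Proof of the main results}

The letter $c$ denotes positive constants which may change from line to
line. We use concentration of measure \cite[Section 4.4]{AGZ},
\cite{MM} in the following form. On $U_N^r$, and on each connected
component of $O_N^r$, a function which is $1$-Lipschitz for $|\cdot|$
deviates from its median by more than $t$ with probability at most
$2e^{-cNt^2}$.

\begin{lemma}\label{examples}
Hypothesis \ref{hypB} holds in the following cases.
\begin{enumerate}
\item[(a)] In some orthonormal basis of $\C^N$ we have
$\bB_N=\bigoplus_i\mathbf b_i$, with blocks of a fixed size $n$. The
empirical measure of the $\mathbf b_i$ converges to a measure $\sigma$,
and $\max_i\operatorname{dist}(\mathbf b_i,\supp\sigma)\to0$.
\item[(b)] $\beta=2$ and $\bB_N$ consists of independent Haar unitary
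matrices and their adjoints. Here the conclusion holds almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (i) is clear in case (a) and classical in case (b).

(a) We have $H=\bigoplus_iH(\mathbf b_i)$, where $H(\cdot)$ is
Lipschitz in operator norm. Take a $\delta$-net
$\mathbf c_1,\dots,\mathbf c_s$ of $\supp\sigma$. For large $N$, every
block is within $2\delta$ of the net, and every $\mathbf c_j$ is within
$\delta$ of a proportion at least $p>0$ of the blocks. Hence
$Y_j=(H(\mathbf c_j)-c\delta)_+$ satisfies $\tr Y_j\le\eta/p$, and
$H(\mathbf b_i)\le\sum_jY_j+c\delta$ for all $i$, with a larger $c$.
Cut $V$ into $n\times m$ blocks $V_i$. Since $\sum_iV_i^*V_i=1$, the
Cauchy--Schwarz inequality over the $n$ rows gives
$\sum_i|\langle Z,V_i\rangle|^2\le n|Z|^2$ for all $Z$. Therefore
$\langle V,HV\rangle\le m(sn^2\eta/p+c\delta)$, which suffices.

(b) Let $h$ be the pencil $H$ evaluated at the generators of the
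reduced $C^*$-algebra $\mathcal B_0$ of the free group. We claim that
for small $\eta$, uniformly in $m$, the bound $\tr h_+\le2\eta$ implies
$h\le a+\delta$ for some $a\in M_m$ with $0\le a\le c$ and
$\tr a\le\delta$. Otherwise there are counterexamples $h_n$ with
$\tr(h_n)_+\to0$. They define an element $\mathbf h$ of
$\mathcal M\otimes_{\min}\mathcal B_0$, where
$\mathcal M=\prod_nM_{m_n}^{\rm op}$. Let $\mathcal J\subset\mathcal M$
be the trace ideal of a free ultrafilter. The image of $\mathbf h_+$ in
$(\mathcal M/\mathcal J)\otimes_{\min}\mathcal B_0$ has trace zero, so
it vanishes. Since $\mathcal B_0$ is exact \cite{BO}, we get
$\mathbf h_+\in\mathcal J\otimes_{\min}\mathcal B_0$. An element $e$ of
an approximate unit of $\mathcal J$ then gives
$\mathbf h\le\|\mathbf h\|e^2+\delta$, a contradiction.

By \cite{BC}, for polynomials of bounded degree with deterministic
coefficients of size at most $N$, the norm at Haar unitary matrices is
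at most $1+o(1)$ times the norm at the free generators, with
probability tending to one. Apply this to $h-a$ plus a large constant.
It shows that $f=\max_V\langle V,HV\rangle/m$ has median at most
$3\delta$. The function $f$ is $cm^{-1/2}$-Lipschitz, so
$\Prob(f>4\delta)\le2e^{-c\delta^2Nm}$. The pencils with
$\tr h_+\le2\eta$ have a $\delta$-net of cardinality $e^{O(m^2)}$. We
sum over this net and over $m\le\eta'N$ for a small $\eta'$, and use
the Borel--Cantelli lemma. Finally, $\tr H_+-\tr h_+\to0$ uniformly, by
(i) and polynomial approximation.
\end{proof}

For a bounded measurable function $f$ on isometries $\K^m\to\K^N$, put
$$\mathbb L(f)=\frac2{\beta Nm}\log\int e^{\frac\beta2Nmf(V)}\,dV .$$
Let $\cE=\mathrm{id}\otimes\tr$ be the partial trace. For a positive
invertible operator $C$ on $\K^{N\times m}$, let $G_C$ be the Gaussian
matrix with density proportional to
$\exp(-\frac\beta2N\langle X,C^{-1}X\rangle)$. We call $G_1$
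\emph{standard}. Write $V(X)=X(X^*X)^{-1/2}$, and note that
\begin{equation}\label{polar}
\|V(X)-X\|_2\le\|X^*X-1\|_2 .
\end{equation}
The idea of comparing Haar vectors with tilted Gaussian vectors is
taken from \cite{GM}.

\begin{lemma}\label{gauss}
\begin{enumerate}
\item[(a)] $\E\|G_C^*G_C-\cE C\|_2^2\le2\|C\|^2m/N$.
\item[(b)] For every $X_0\in\K^{N\times m}$,
$$\mathbb L(f)\ge\E f\big(V(X_0+G_C)\big)+1-\|X_0\|_2^2-\tr C+\tr\log C .$$
\item[(c)] For $f(V)=-\langle V,C^{-1}V\rangle/m$,
$$\mathbb L(f)\le\tr\log C-1+3\|C^{-1}-1\|\sqrt{m/N}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The mean of $G_C^*G_C$ is $\cE C$. Each of its $m^2$ entries is a
Gaussian quadratic form of variance at most $2\|C\|^2/N$. This is (a).

The relative entropy of $X_0+G_C$ with respect to $G_1$ is
$$\tfrac\beta2Nm\big(\|X_0\|_2^2+\tr C-1-\tr\log C\big).$$
It can only decrease under the map $V(\cdot)$, and $V(G_1)$ is uniform.
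So (b) follows from the Gibbs variational inequality.

For (c), write $G_1=VT$, where $T=(G_1^*G_1)^{1/2}$ is independent of
$V$, and put $Y=C^{-1}-1$. Jensen's inequality in $T$ gives
$$(\det C)^{\beta/2}=\E e^{-\frac\beta2N\langle G_1,YG_1\rangle}
\ge\int e^{-\frac\beta2N\E_T\langle VT,YVT\rangle}\,dV .$$
By (a) and \eqref{polar}, $\E_T\langle VT,YVT\rangle$ differs from
$\langle V,YV\rangle$ by at most $3\|Y\|m\sqrt{m/N}$.
\end{proof}

At low temperature the infimum defining $\cR$ is approached at the
boundary of its domain. We therefore truncate it. For $K\ge2$ let
$$\psi_K(t)=\max_{0<s\le K}(\log s+1-st),\qquad
\cR_K(h)=\inf_{\Lambda=\Lambda^*}\{\tr\Lambda-1+\tr\psi_K(\Lambda-h)\}.$$
The function $\psi_K$ is convex, $C^1$ and $K$-Lipschitz, with
$-\psi_K'(t)=1/\max(t,1/K)$. As $K\to\infty$ it increases to $-\log t$
for $t>0$, and to $+\infty$ for $t\le0$.

\begin{lemma}\label{truncated}
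Let $h=\sum_wA_w\otimes b_w$ be self-adjoint, where $A_w\in M_m$ and
the $b_w$ are contractions in a tracial von Neumann algebra. Put
$R=\sum_w\|A_w\|$. Then $\cR_K(h)$ is attained at some $\Lambda$. With
$x=\Lambda-h$ and $C=-\psi_K'(x)$ we have
\begin{gather*}
\cE C=1,\qquad -R\le\Lambda\le1+R,\qquad\tr x_-\le2R/K,\\
\cR_K(h)=\tr(hC)+\tr\log C\ge\tr\Lambda-1+\tr\log C .
\end{gather*}
Moreover, $\cR_K(h)$ increases to $\cR(h)$ as $K\to\infty$.
\end{lemma}

\begin{proof}
The functional is within $KR$ of $\tr(\Lambda-1+\psi_K(\Lambda))$, so
it is coercive. The first order condition at a minimizer is $\cE C=1$.

If $Y\ge0$ and $\cE Y=s\cdot1$, then $b\mapsto\cE((1\otimes b)Y)$ is a
positive map, of norm $s$. Hence $\|\cE(hY)\|\le sR$. We use this for
$Y=C$ and $Y=K-C$. Since $xC\le1$ and $x(K-C)\ge0$,
\begin{gather*}
\Lambda=\cE(xC)+\cE(hC)\le1+R,\\
(K-1)\Lambda=\cE(x(K-C))+\cE(h(K-C))\ge-(K-1)R .
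\end{gather*}
We have $\tr C=1$, and $C=K$ on the negative spectral subspace of $x$.
That subspace therefore has trace at most $1/K$, and $x\ge-2R$ gives
the bound on $\tr x_-$. The formula for $\cR_K$ follows from
$\psi_K(x)=\log C+1-xC$, $\tr(\Lambda C)=\tr\Lambda$ and $xC\le1$.

Clearly $\cR_K\le\cR$. Let $\Lambda$ be a limit point of the minimizers
as $K\to\infty$. By lower semicontinuity and monotone convergence,
$\Lambda\ge h$ and
$\tr\Lambda-1-\tr\log(\Lambda-h)\le\sup_K\cR_K(h)$. For each $\delta>0$
the element $\Lambda+\delta$ is admissible in the definition of $\cR$,
which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Let $H$ be a pencil of size $d$ with coefficients in $M_m(\K)$, let $h$
be the same pencil evaluated at $\mathbf b$, and put
$f(V)=\langle V,HV\rangle/m$. Apply Lemma \ref{truncated} to $H$. If
$\beta=1$ we may take $\Lambda$ real, by averaging it with its complex
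conjugate. Since $\cE C=1$ and $C\le K$, Lemma \ref{gauss}(a,b) with
$X_0=0$ and \eqref{polar} give
$$\mathbb L(f)\ge\tr(HC)+\tr\log C-cK\sqrt{m/N}
=\cR_K(H)-cK\sqrt{m/N}.$$
In the other direction, $H\le\Lambda-C^{-1}+x_-+1/K$ and
$\|C^{-1}\|\le1+2R$. So Lemma \ref{gauss}(c) gives
$$\mathbb L(f)\le\cR_K(H)+\frac1m\max_V\langle V,x_-V\rangle+\frac1K
+c\sqrt{m/N}.$$

Fix $\delta>0$ and a real polynomial $q$ with $q(t)\le t_-\le q(t)+\delta$
for $|t|\le1+2R$. Then $q(x)$ is a pencil whose size is bounded
independently of $K$, and $\tr q(x)_+\le2R/K$. By Hypothesis
\ref{hypB}(ii) there is $K_0$ such that, for $K\ge K_0$, the maximum
above is at most $2\delta m$ when $N$ is large and $m/N$ is small.

Next, $\cR_K(H)-\cR_K(h)\to0$ uniformly in $m$ and in the coefficients.
Indeed, both infima may be restricted to $\|\Lambda\|\le1+R$, and there
we can approximate $\psi_K$ by a polynomial and use Hypothesis
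\ref{hypB}(i). Increasing $K_0$ if necessary, we conclude that for each
$K\ge K_0$
$$|\mathbb L(f)-\cR_K(h)|\le4\delta
\quad\text{if $N$ is large and $m/N$ is small.}$$
Apply this with fixed coefficients, $N\to\infty$ and two values of $K$.
Together with Lemma \ref{truncated} it gives
\begin{equation}\label{uniformK}
0\le\cR(h)-\cR_K(h)\le8\delta\qquad(K\ge K_0),
\end{equation}
uniformly in $m$ and in the coefficients. This proves the first
statement.

For the second, let $h_\infty=\sum_wa_w\otimes w(\mathbf b)$. Choosing
for $\Lambda$ a polynomial in the coefficients shows that
$\limsup\cR_K(h)\le\cR_K(h_\infty)$. Conversely, pass to a subsequence
along which the coefficients and the bounded minimizers converge
jointly in distribution. Replace the limit of the minimizers by its
conditional expectation onto $\mathcal A$. By Jensen's trace inequality
this does not increase the functional. Hence
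$\cR_K(h)\to\cR_K(h_\infty)$, and $\cR_K(h_\infty)$ has a minimizer of
norm at most $1+R$. The last argument of Lemma \ref{truncated}, with a
weak limit point, gives $\cR_K(h_\infty)\to\cR(h_\infty)$. We conclude
by \eqref{uniformK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The idea is to make the matrices $wJ$ into integration variables. The
integrals over $U_1,\dots,U_r$ then separate, and Theorem \ref{linear}
applies to each of them.

\emph{Step 1: adding noise.} Let $G_w$ be independent standard
$N\times M$ Gaussian matrices. Define
\begin{equation}\label{noisy}
X_\emptyset=J,\qquad X_w=\ell X_v+\sqrt\eps\,G_w\quad(w=\ell v\in\cT).
\end{equation}
Let $X=(X_w)_{w\in\cT}\in\K^{N\times LM}$ and $Q=X^*X$. For
$9L^3\le\rho\le11L^3$ put
$$I_{\eps,\rho}=\E\big[e^{\frac\beta2NMF(Q)}1_{\|Q\|\le\rho}\big].$$
On bounded sets, $F$ is Lipschitz for $\|\cdot\|_2$. So on the event
$\|Q\|\le\rho$,
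\begin{equation}\label{Ferror}
|F(Q)-F|\le c\sqrt\eps\sum_w\|G_w\|_2 .
\end{equation}
With probability tending to one, and independently of the $U_k$, all
$\|G_w\|$ are at most $3$. In that case $\|Q\|\le9L^3$. Also
$\E e^{tNM\|G_w\|_2}\le e^{NM(t+t^2)}$ by Gaussian concentration. These
two facts give the two halves of the estimate
\begin{equation}\label{compare}
\Big|\frac2{\beta NM}\log\frac{I_{\eps,\rho}}{I_N^{(\beta)}(F)}\Big|
\le c\sqrt\eps+o(1).
\end{equation}

\emph{Step 2: integrating over the groups.} Let $\gamma$ be the law
under which $X_\emptyset=J$ and the other blocks of $X$ are independent
and standard. Given $U_1,\dots,U_r$, the density of \eqref{noisy} with
respect to $\gamma$ is
\begin{equation}\label{density}
\exp\tfrac\beta2N\Big(\Tr Q-M-(L-1)M\log\eps
-\frac1\eps\sum_k\langle U_k^*X,D_kU_k^*X\rangle\Big),
\end{equation}
where $D_k$ is evaluated at $\bB^k_N$. For fixed $X$, the matrix
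$U_k^*X$ has the law of $VQ^{1/2}$, with $V$ a uniform isometry of rank
$LM$. Theorem \ref{linear} applies uniformly in $\|Q\|\le\rho$, and
gives
$$I_{\eps,\rho}=e^{o(NM)}\int e^{\frac\beta2NM\Theta(Q)}
1_{\|Q\|\le\rho}\,d\gamma .$$
Here $\Theta=F+\Sigma_\eps+\Gamma$ and
$\Gamma(Q)=\frac1M(\Tr Q-\log\det Q)-L$. The determinants cancel in
$\Theta$, and $\cR$ is $1$-Lipschitz in operator norm. Thus, for fixed
$\eps$, the function $\Theta$ is bounded and uniformly continuous in
operator norm on $\{Q\ge0,\ \|Q\|\le11L^3\}$, uniformly in $M$.

\emph{Step 3: Laplace's method.} Write $X=(J,X')$. A positive definite
matrix with first block $1$ has the form
$$Q_0=\begin{pmatrix}1&Y\\ Y^*&Y^*Y+S\end{pmatrix},\qquad S>0 .$$
Let $\gamma_{Q_0}$ be the law under which $X'=JY+GS^{1/2}$ with $G$
standard. Then
\begin{equation}\label{tilt}
\frac2{\beta N}\log\frac{d\gamma_{Q_0}}{d\gamma}
=|X'|^2-\Tr S^{-1}(X'-JY)^*(X'-JY)-\log\det S ,
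\end{equation}
and the relative entropy of $\gamma_{Q_0}$ with respect to $\gamma$ is
$\frac\beta2NM\,\Gamma(Q_0)$. Since $M=o(N)$, we have $\|Q-Q_0\|\to0$ in
$\gamma_{Q_0}$-probability, uniformly in $\|Q_0\|\le10L^3$. Choose
$Q_0$ almost optimal for $S_{M,\eps}$. Then $\Gamma(Q_0)$ is bounded,
because $\Theta$ is bounded and $\Gamma(1)=0$. The entropy inequality
gives
$$\frac2{\beta NM}\log I_{\eps,11L^3}\ge S_{M,\eps}-o(1).$$

For the upper bound, cover the possible values of $Q$ with
$\|Q\|\le9L^3$ by $(c/\delta)^{L^2M^2}=e^{o(NM)}$ balls of radius
$\delta$ in operator norm, centred in this set. Given a centre with
data $(Y,S_1)$, let $Q_0$ have data $(Y,S)$ with $S=S_1+\sqrt\delta$.
The matrix $(X'-JY)^*(X'-JY)$ is an affine function of $Q$, and on the
ball it is within $c\delta$ of $S_1$. So on the ball \eqref{tilt} is at
least $M(\Gamma(Q_0)-c\sqrt\delta)$. The ball therefore has
$\gamma$-measure at most
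$\exp(-\frac\beta2NM(\Gamma(Q_0)-c\sqrt\delta))$. We sum over the
balls, use the continuity of $\Theta$, and let $\delta\to0$ after
$N\to\infty$. This gives
$$\frac2{\beta NM}\log I_{\eps,9L^3}\le S_{M,\eps}+o(1).$$
Together with \eqref{compare}, the two bounds prove (i).

\emph{Step 4: the limit $M\to\infty$.} The function $\Sigma_\eps$ is
unchanged if all blocks of $Q$ are conjugated by the same unitary
matrix. On a blockwise direct sum $Q_1\oplus Q_2$, it is the weighted
average of its values at $Q_1$ and $Q_2$. Indeed, the functional
defining $\cR$ is convex and invariant under conjugation by
$1\oplus(-1)$, so $\Lambda$ may be taken block diagonal.

Let $Q$ be almost optimal in size $M_0$, and let $M\to\infty$. Take the
direct sum of $\lfloor M/M_0\rfloor$ copies of $Q$ and an identity
matrix. After a permutation of coordinates, the corresponding direct
sum of copies of $\bA_{M_0}$ is within $\theta(M_0)+o(1)$ of $\bA_M$ in
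$\|\cdot\|_2$. Here $\theta(M_0)$ is controlled by the Wasserstein
distance between the joint spectral measure of $\bA_{M_0}$ and its
limit, so $\theta(M_0)\to0$. Hence
$$\liminf_{M\to\infty}S_{M,\eps}\ge S_{M_0,\eps}-c\,\theta(M_0).$$
Letting $M_0\to\infty$ shows that $S_{M,\eps}$ converges. By (i), the
limits in (ii) exist and agree.

If the data are real, $Q$ and $\overline Q$ give the same value. The
matrix $Q\oplus\overline Q$ is conjugated to a real one by a unitary
matrix commuting with $\bA\oplus\bA$. So the real and the complex
suprema have the same limit.

\emph{Step 5: Haar letters.} A Haar matrix has the law of $UU'U^*$,
with $U$ and $U'$ independent Haar matrices. Condition on $U'$. By Lemma
\ref{examples}(a), the family $(U',U'^*)$ satisfies Hypothesis
\ref{hypB} along every sequence whose spectral measures tend to the
uniform measure on the circle. A fixed deviation from that measure has
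probability at most $e^{-cN^2}$. This is negligible, since $F$ is
bounded and $M=o(N)$.
\end{proof}

We turn to Theorem \ref{ldp}, and keep its assumptions. Let $g$ be a
Lipschitz function with compact support in $\mathcal O$. The
Hilbert--Schmidt norm $|g(P)|$ is a Lipschitz function of
$U_1,\dots,U_r$, and its median on each component is zero for large
$N$. Hence
\begin{equation}\label{few}
\Prob(|g(P)|\ge t)\le2e^{-cNt^2}\qquad(t>0).
\end{equation}
Likewise, a fixed deviation of the spectral measure of $P$ from $\mu$
has probability at most $e^{-cN^2}$. So, given $n=o(N)$, there are
events $\Omega_N$ on which this measure tends uniformly to $\mu$, and
such that $(Nn)^{-1}\log\Prob(\Omega_N^c)\to-\infty$.

For an isometry $V$, let $\chi(V)$ be the list of the numbers
$\Re\tr W_j$. Here $W_j$ enumerates the non-constant monomials in the
compressions $V^*wV$, and also their multiples by $i$ if the data are
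not real. The distance
$$d(\chi,\chi')=\sum_{j\ge1}2^{-j}(\deg W_j)^{-1}|\chi_j-\chi'_j|$$
satisfies $d(\chi(V),\chi(V'))\le2\|V-V'\|_2$. The closure $\mathcal X$
of the set of all such lists is compact. For continuous $f$ and every
word $w$, polynomial approximation shows that the quantities
$$\tr V^*f(P)V,\quad\tr f(V^*PV),\quad\|(1-VV^*)PV\|_2,\quad
\|f(P)(1-VV^*)wV\|_2$$
extend to continuous functions on $\mathcal X$. We call
$\chi\in\mathcal X$ \emph{outlying} if the third one vanishes at $\chi$,
and the probability measure $\bar\nu$ defined at $\chi$ by the second
one has its support in $\mathcal O$.

\begin{lemma}\label{frames}
Let $\chi$ be outlying, $n\to\infty$ and $n=o(N)$. Let
$\mathcal E(\delta)$ be the event that some isometry $V_0$ of rank $n$
has $d(\chi(V_0),\chi)\le\delta$. There is $I(\chi)\in[0,\infty]$,
independent of the sequence $n$, and of $\beta$ for real data, such that
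$$\lim_{\delta\to0}\liminf_{N\to\infty}
\frac{2\log\Prob(\mathcal E(\delta))}{\beta Nn}
=\lim_{\delta\to0}\limsup_{N\to\infty}
\frac{2\log\Prob(\mathcal E(\delta))}{\beta Nn}=-I(\chi).$$
\end{lemma}

\begin{proof}
Let $T$ be a deterministic diagonal $n\times n$ matrix, with entries in
$\supp\bar\nu$, whose spectral measure tends to $\bar\nu$. Put
$\Delta V=PV-VT$ and
\begin{gather*}
F_\eps(V)=-\eps^{-1}\|\Delta V\|_2^2-\eps^{-1/4}d(\chi(V),\chi),\\
\kappa(\eps)=\log\eps-1-2\iint\log|t-y|\,d\bar\nu(t)\,d\mu(y).
\end{gather*}
The function $F_\eps(J)$ is a uniform limit of potentials, with $\bA$ a
multiple of $T$. By invariance of the Haar measure and Theorem
\ref{main},
\begin{equation}\label{annealed}
\frac2{\beta Nn}\log\E\,e^{\frac\beta2Nn\mathbb L(F_\eps)}
\longrightarrow\Phi(F_\eps).
\end{equation}

We estimate $\mathbb L(F_\eps)$ on $\Omega_N$. Lemma \ref{gauss}(c) with
$C^{-1}=\Delta^2/\eps+\eps$ gives
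\begin{equation}\label{up}
\mathbb L(F_\eps)\le\kappa(\eps)+\eps
-\eps^{-1/4}\delta\,1_{\mathcal E(\delta)^c}+o(1).
\end{equation}
Now suppose that $\mathcal E(\delta)$ holds, with $\delta\le\eps$ small
enough in terms of $\eps$. Multiplying $V_0$ on the right by an
orthogonal or unitary matrix does not change $\chi(V_0)$. So we may
assume that $V_0^*PV_0$ is diagonal and ordered like $T$. Then
$\|\Delta V_0\|_2\le\eps$ for large $N$. Let $d_0>0$ be the distance
between the supports of $\mu$ and $\bar\nu$, and put
\begin{equation}\label{trial}
C=\eps/\max(\Delta^2,d_0^2),\qquad X=V_0+G_C,\qquad V=V(X).
\end{equation}
We have $\|C\|\le c\eps$, $\tr\log C=\kappa(\eps)+1+o(1)$ and
$\E\|\Delta X\|_2^2\le\eps+\eps^2$. Also
$\E\|V_0^*G_C\|_2^2\le cn/N$. By Lemma \ref{gauss}(a) and \eqref{polar},
it follows that $\E\|V-X\|_2^2\le c\eps^2+o(1)$. Therefore
$\E F_\eps(V)\ge-1-c\eps^{1/4}-o(1)$, and Lemma \ref{gauss}(b) gives
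\begin{equation}\label{low}
\mathbb L(F_\eps)\ge\kappa(\eps)-c\eps^{1/4}-o(1).
\end{equation}

Let $p_-\le p_+$ be the two double limits in the statement. From
\eqref{annealed} and \eqref{low} we get
$p_+\le\Phi(F_\eps)-\kappa(\eps)+c\eps^{1/4}$. In \eqref{annealed} and
\eqref{up}, we let first $\eps\to0$ and then $\delta\to0$, and get
$\limsup_{\eps\to0}(\Phi(F_\eps)-\kappa(\eps))\le p_-$. So the lemma
holds with
\begin{equation}\label{Ichi}
I(\chi)=\lim_{\eps\to0}\big(\kappa(\eps)-\Phi(F_\eps)\big).\qedhere
\end{equation}
\end{proof}

This lemma gives the cost of producing prescribed outliers. We must
also show that no further outliers appear at no extra cost.

\begin{lemma}\label{extra}
Fix $K,\eta>0$ and a Lipschitz function $g$ with compact support in
$\mathcal O$. Given a finite set of words $\mathcal W$ and $\delta>0$,
let $\mathcal Y(V)$ be the event that some $N\times N$ contraction $Y$
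satisfies
$$|Y|^2\le Kn,\qquad|g(P)Y|^2\ge\eta n,\qquad
|Y^*wV|^2\le\delta n\quad(w\in\mathcal W).$$
There is $c_0>0$ with the following property. For every uniform limit
$F$ of potentials in rank $n$, one can choose $\mathcal W$ and $\delta$
so that for large $N$
$$\E\big[e^{\frac\beta2NnF}1_{\mathcal Y(J)}\big]
\le e^{-c_0Nn}I_N^{(\beta)}(F).$$
\end{lemma}

\begin{proof}
We may assume that $F$ is a potential. Define $X$ and $Q$ by
\eqref{noisy} with $M=n$ and a small $\eps$. We resample the matrices
$U_k$ on the range of $X$.

Let $X_1',\dots,X_r'$ be images of $X$ under new independent Haar
matrices. Choose measurably an orthogonal or unitary matrix $O_k$ which
maps $X$ to $X'_k$ and is the identity on the orthogonal complement of
their ranges. Put $U_k'=O_kU_k$. The density \eqref{density} depends on
$U_k$ only through $U_k^*X$. So, given $X$ and all the $U_k^*X$, the
$U_k$ are independent and uniform subject to these constraints. It
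follows that the $U_k'$ are independent Haar matrices, independent of
$X$. Let $P'$ be the polynomial built from them.

Choose a polynomial $q$ with $|q-g|\le\frac18\sqrt{\eta/K}$ on a fixed
interval containing all possible spectra of $P$. Let $\mathcal W$
consist of the words $u^*v$, where $v\in\cT$ and $u$ is a final segment
of a word occurring in $q(P)$.

Fix $U_1,\dots,U_r$ for which $\mathcal Y(J)$ holds, and fix $Y$. The
following statements hold with conditional probability tending to one.
\begin{itemize}
\item All $\|G_w\|$ are at most $3$.
\item The least singular value of $(X,X_k')$ is bounded below by a
positive constant depending on $\eps$ and $L$. Indeed, order the blocks
of $X$ by the length of the word. Each one contains a new Gaussian
matrix $\sqrt\eps\,G_w$, which is almost orthogonal to the range of all
that precedes it. Also $\|X^*X_k'\|\to0$.
\item For the words $u$ above, $|X^*uY|^2\le c\delta n+o(n)$ and
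$|X_k'^*uY|^2=o(n)$. This uses $n=o(N)$, and the fact that the Gaussian
matrices and the new Haar matrices are independent of $Y$.
\end{itemize}
Consequently $|(O_k^{\pm1}-1)uY|^2\le c(\eps)\delta n+o(n)$. By
induction on the length of a word, we obtain
$|q(P')Y-q(P)Y|\le\frac14\sqrt{\eta n}$, provided that $\delta$ is small
in terms of $\eps$. Then $|g(P')|\ge|g(P')Y|\ge\frac12\sqrt{\eta n}$.

By \eqref{Ferror} and the independence of $P'$ and $X$,
$$\E\big[e^{\frac\beta2NnF}1_{\mathcal Y(J)}\big]
\le2e^{c\sqrt\eps Nn}\,I_{\eps,9L^3}\;
\Prob\big(|g(P')|\ge\tfrac12\sqrt{\eta n}\big).$$
We conclude by \eqref{compare} and \eqref{few}, taking $\eps$ small in
terms of $F$. The constant $c_0$ comes from \eqref{few}, so it does not
depend on $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ldp}]
By \eqref{few}, for each compact subset of $\mathcal O$, the
probability that it contains more than $KM$ eigenvalues is at most
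$2e^{-cKNM}$. Hence $\nu_N$ is exponentially tight.

Fix a Radon measure $\nu$ and functions $f_1,\dots,f_s\in
C_c(\mathcal O)$ bounded by $1$. Let $\mathcal V_\eta$ be the set of
measures $\nu'$ with $|\int f_j\,d(\nu'-\nu)|<\eta$ for all $j$. By
\cite[Theorem 4.1.11]{DZ}, it suffices to prove that
\begin{equation}\label{transfer}
\liminf_{N\to\infty}\frac{2\log\Prob(\nu_N\in\mathcal V_{4\eta})}{\beta NM}
\ge\limsup_{N\to\infty}\frac{2\log\Prob(\nu_N\in\mathcal V_\eta)}{\beta NM},
\end{equation}
where the two sides may use different sequences $M$ and, for real data,
different values of $\beta$. Denote the right side by $-\Lambda_0$; we
may assume that it is finite. Choose a Lipschitz function
$0\le g\le1$, with compact support in $\mathcal O$, which equals $1$ on
the supports of the $f_j$. Choose $K$ so large that the event of having
more than $KM$ eigenvalues in $\supp g$ has rate larger than
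$\Lambda_0+1$, for both sides.

\emph{The right side.} Let $V_0$ be an isometry onto the span of the
eigenvectors of $P$ with eigenvalues in $\supp g$. Its rank takes at
most $KM+1$ relevant values. Along a subsequence we may therefore fix
this rank $n$, with $n/M\to\alpha$, without changing the rate.

If $\alpha=0$, then $|\int f_j\,d\nu|\le\eta$, and the left side of
\eqref{transfer} is zero by \eqref{few}. Suppose that $\alpha>0$. By
compactness, there is $\chi\in\mathcal X$ such that the rate is still
unchanged when we require $\chi(V_0)$ to lie in any given neighbourhood
of $\chi$. By continuity, $\chi$ is outlying and has the properties
\begin{gather}
\Big|\alpha\int f_j\,d\bar\nu-\int f_j\,d\nu\Big|\le\eta,\qquad
\tr V^*f_j(P)V=\int f_j\,d\bar\nu\ \text{ at }\chi,\label{marginal}\\
\|g(P)(1-VV^*)wV\|_2=0\ \text{ at $\chi$, for every word $w$.}
\label{complete}
\end{gather}
The last property holds because $g(P)(1-V_0V_0^*)=0$. Lemma
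\ref{frames} gives $\alpha I(\chi)\le\Lambda_0$.

\emph{The left side.} Now put $n=\lfloor\alpha M\rfloor$. By Lemma
\ref{frames}, for every $\delta>0$,
\begin{equation}\label{exists}
\Prob(\mathcal E(\delta))\ge e^{-\frac\beta2Nn(I(\chi)+o(1))}.
\end{equation}
Let $\mathcal Z(\delta)$ be the event that $\supp g$ contains at most
$KM$ eigenvalues and that some isometry $V_0$ of rank $n$ satisfies
$$d(\chi(V_0),\chi)\le\delta,\qquad\Tr\,(1-V_0V_0^*)g(P)^2\ge\eta M .$$
We claim that for small $\delta$ this event is exponentially less
likely than $\mathcal E(\delta)$.

On $\mathcal Z(\delta)$ put $Y=(1-V_0V_0^*)g(P)$. Then $|Y|^2\le KM$.
The positive matrix $g(P)Y=Y^*Y$ has rank at most $KM$ and trace at
least $\eta M$, so $|g(P)Y|^2\ge\eta^2M/K$. These two bounds fix the
constants in Lemma \ref{extra}, and hence $c_0$. Apply that lemma to
$F_\eps$. By \eqref{complete}, $|Y^*wV_0|^2/n$ tends to zero with
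$\delta$, for each word $w$.

Consider the random isometry $V$ in \eqref{trial}. With probability
tending to one we have $\|V_0^*G_C\|\to0$, hence $X^*X\ge\frac12$, and
also $|Y^*wG_C|^2=o(n)$. So, for small $\delta$, the event
$\mathcal Y(V)$ holds with probability tending to one. Apply Lemma
\ref{gauss}(b) to $F_\eps(V)$ minus a large constant times the
indicator of $\mathcal Y(V)^c$. As in \eqref{low}, we find on
$\mathcal Z(\delta)\cap\Omega_N$ that
$$\int1_{\mathcal Y(V)}\,e^{\frac\beta2NnF_\eps(V)}\,dV
\ge e^{\frac\beta2Nn(\kappa(\eps)-c\eps^{1/4}-o(1))}.$$
Take expectations, and use the invariance of the Haar measure, Lemma
\ref{extra} and \eqref{Ichi}. Choosing first $\eps$ and then $\delta$
small, we obtain for large $N$
$$\Prob(\mathcal Z(\delta))\le e^{-\frac\beta2NnI(\chi)-\frac12c_0Nn}.$$
This proves the claim.

Thus \eqref{exists} remains true after we remove from
$\mathcal E(\delta)$ the event $\mathcal Z(\delta)$ and the event of
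having more than $KM$ eigenvalues in $\supp g$. On what is left, since
$|f_j|\le g^2$,
$$|\Tr f_j(P)-\Tr V_0^*f_j(P)V_0|\le\Tr\,(1-V_0V_0^*)g(P)^2<\eta M .$$
By \eqref{marginal} it follows that $\nu_N\in\mathcal V_{4\eta}$, if
$\delta$ is small and $N$ is large. So the left side of
\eqref{transfer} is at least $-\alpha I(\chi)\ge-\Lambda_0$.
\end{proof}

\section{Concluding remarks}

Formula \eqref{CSformula} is an average of rank one quantities. This
fails in general, and the supremum over matrices in Theorem \ref{main}
is needed. For even $N$, let $B_1,B_2$ be amplifications of two
anticommuting real $2\times2$ symmetries, and take
$$F=\theta\tr\big((V^*B_1V)^2+(V^*B_2V)^2\big).$$
For $M=1$ we have $F\le\theta$. For even $M$, an isometry $V_0$ onto a
common invariant subspace gives $F=2\theta$. Lemma \ref{gauss}(b), with
$X_0=V_0$ and $C$ a small scalar, then shows that
$\Phi(F)\ge\frac32\theta-c$ with $c$ independent of $\theta$.

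The proofs separate two scales. The group variables carry an entropy of
order $NM$, which is computed by determinants. All the non-convexity is
confined to a Gram matrix with $O(M^2)$ entries. Its entropy is
negligible, so an optimizer can be copied from one dimension to
another. This is why the limit exists and does not depend on $\beta$.

The same feature limits the method. When $M$ is proportional to $N$,
the two entropies are comparable. We do not prove that the full rank
free energy converges, nor a large deviation principle at speed $N^2$.
For rank $aN$, formula \eqref{inversion} shows only that the upper and
lower limits agree to first order in $a$.

\begin{thebibliography}{CGM09}

\bibitem[AGZ10]{AGZ} G.~W. Anderson, A.~Guionnet and O.~Zeitouni,
\emph{An introduction to random matrices}, Cambridge University Press,
2010.

\bibitem[Aus25]{A} T.~Austin, \emph{Annealed almost periodic entropy},
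preprint, 2025.

\bibitem[BGH22]{BGH} S.~Belinschi, A.~Guionnet and J.~Huang,
\emph{Large deviation principles via spherical integrals}, Probab.
Math. Phys. 3 (2022).

\bibitem[BCG03]{BCG} P.~Biane, M.~Capitaine and A.~Guionnet,
\emph{Large deviation bounds for matrix Brownian motion}, Invent. Math.
152 (2003).

\bibitem[BM26]{BM} L.-P.~V.~G. Bohnacker and R.~R. M\"uller, \emph{On
the asymptotic of coupled spherical integrals: an operator-valued
extension of the free Fourier transform}, arXiv:2608.03273.

\bibitem[BC23]{BC} C.~Bordenave and B.~Collins, \emph{Norm of
matrix-valued polynomials in random unitaries and permutations},
arXiv:2304.05714.

\bibitem[BO08]{BO} N.~P. Brown and N.~Ozawa, \emph{$C^*$-algebras and
finite-dimensional approximations}, American Mathematical Society,
2008.

\bibitem[Col03]{C} B.~Collins, \emph{Moments and cumulants of
polynomial random variables on unitary groups, the Itzykson--Zuber
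integral, and free probability}, Int. Math. Res. Not. (2003).

\bibitem[CGM09]{CGM} B.~Collins, A.~Guionnet and E.~Maurel-Segala,
\emph{Asymptotics of unitary and orthogonal matrix integrals}, Adv.
Math. 222 (2009).

\bibitem[CM14]{CM} B.~Collins and C.~Male, \emph{The strong asymptotic
freeness of Haar and deterministic matrices}, Ann. Sci. \'Ec. Norm.
Sup\'er. 47 (2014).

\bibitem[C\'S06]{CS2} B.~Collins and P.~\'Sniady, \emph{Integration
with respect to the Haar measure on unitary, orthogonal and symplectic
group}, Comm. Math. Phys. 264 (2006).

\bibitem[C\'S07]{CS} B.~Collins and P.~\'Sniady, \emph{New scaling of
Itzykson--Zuber integrals}, Ann. Inst. H. Poincar\'e Probab. Statist.
43 (2007).

\bibitem[DZ98]{DZ} A.~Dembo and O.~Zeitouni, \emph{Large deviations
techniques and applications}, 2nd ed., Springer, 1998.

\bibitem[GH22]{GH} A.~Guionnet and J.~Husson, \emph{Asymptotics of $k$
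dimensional spherical integrals and applications}, ALEA 19 (2022).

\bibitem[GHR26]{GHR} A.~Guionnet, J.~Husson and J.~Reker, \emph{Large
deviations for the largest eigenvalue of a polynomial in Gaussian
matrices}, arXiv:2610.25353.

\bibitem[GM05]{GM} A.~Guionnet and M.~Ma\"\i{}da, \emph{A Fourier view
on the $R$-transform and related asymptotics of spherical integrals},
J. Funct. Anal. 222 (2005).

\bibitem[GM20]{GM2} A.~Guionnet and M.~Ma\"\i{}da, \emph{Large
deviations for the largest eigenvalue of the sum of two random
matrices}, Electron. J. Probab. 25 (2020).

\bibitem[GN15]{GN} A.~Guionnet and J.~Novak, \emph{Asymptotics of
unitary multimatrix models: the Schwinger--Dyson lattice and
topological recursion}, J. Funct. Anal. 268 (2015).

\bibitem[GZ02]{GZ} A.~Guionnet and O.~Zeitouni, \emph{Large deviations
asymptotics for spherical integrals}, J. Funct. Anal. 188 (2002).

\bibitem[HK25]{HK} J.~Husson and J.~Ko, \emph{Spherical integrals of
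sublinear rank}, Probab. Theory Related Fields (2025).

\bibitem[MM13]{MM} E.~Meckes and M.~Meckes, \emph{Spectral measures of
powers of random matrices}, Electron. Commun. Probab. 18 (2013).

\bibitem[NS24]{NS} H.~Narayanan and S.~Sheffield, \emph{Large
deviations for random hives and the spectrum of the sum of two random
matrices}, Ann. Probab. 52 (2024).

\end{thebibliography}

\end{document}
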